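\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\re}{Re}

\title[Amenable groups and the Poulsen simplex]{On amenable groups whose simplex of traces is the Poulsen simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countable group and $\Tr(G)$ its simplex of traces. We show that $\Tr(G)$ can be the Poulsen simplex for an amenable group $G$.

This happens for every infinite ascending iterated wreath product of non-trivial amenable groups. Consequently, every countable amenable group embeds into an example. There is also an example which is simple and locally finite.

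In the other direction, we prove that no virtually solvable group is an example, and we give an obstruction for finitely generated groups.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the density of the characters of a countable group $G$ among its traces. A trace on $G$ is a positive definite, conjugation invariant function which takes the value $1$ at the identity. By a theorem of Thoma (\cite{Thoma}), the traces form a metrizable Choquet simplex $\Tr(G)$ in the topology of pointwise convergence. Its extreme points are called characters, and we denote the set of characters by $\Ch(G)$.

Up to affine homeomorphism, there is exactly one metrizable simplex with more than one point whose extreme points are dense, namely the Poulsen simplex (\cite{Poulsen}, \cite{LOS}). It contains every metrizable simplex as a closed face, and its extreme boundary is homeomorphic to $\ell^2$.

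If $G$ is abelian, then $\Ch(G)$ is closed in $\Tr(G)$. The same holds if $G$ has property (T) (\cite{LSV}).

In \cite{OSV}, Orovitz, Slutsky and Vigdorovich proved that $\Tr(G)$ is the Poulsen simplex when $G$ is a non-abelian free group. Ioana, Spaas and Vigdorovich (\cite{ISV}) then determined all free products with this property. Both proofs perturb a given representation until it generates a factor, and the room for the perturbation comes from the universal property of a free product.

To our knowledge, it has remained open whether $\Tr(G)$ can be the Poulsen simplex for an amenable group $G$. The Poulsen simplex is known to arise from other objects attached to amenable groups, such as shift-invariant measures (\cite{GW}) and invariant random subgroups of lamplighter groups (\cite{BGK}).

In Section \ref{solvable}, we show that these results do not carry over to traces, since $\Tr(G)$ is never the Poulsen simplex if $G$ is virtually solvable (Corollary \ref{vs}). We also prove a dimension-free version of Jordan's theorem for characters (Theorem \ref{jordan}), which excludes further finitely generated groups.

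In Section \ref{wreath}, we answer the question affirmatively. The trace simplex of any infinite ascending iterated wreath product of non-trivial countable groups is the Poulsen simplex (Theorem \ref{main}). This gives locally finite $p$-groups and torsion-free locally solvable groups as examples. No perturbation is involved: a mixture of characters of one stage is the restriction of a single character of a later stage. Similar mechanisms are at work in Vershik's graph of unordered pairs (\cite{Vershik}) and in the trace simplices of Villadsen algebras (\cite{ELN}, \cite{ER}).

In Section \ref{simple}, we construct a simple, locally finite example. We do not settle whether there is a finitely generated amenable one.

\section{Solvable groups and density of characters}\label{solvable}

All groups in this paper are countable, and $[g,h]:=ghg^{-1}h^{-1}$.

Recall that to each $\chi\in\Tr(G)$ there correspond a von Neumann algebra $M$, a faithful normal tracial state $\tau$ on $M$ and a unitary representation $\pi\colon G\to M$ such that $\pi(G)''=M$ and $\chi=\tau\circ\pi$. The trace $\chi$ is a character if and only if $M$ is a factor (see, for example, \cite[Chapter 11]{BH}). Whenever a character $\chi$ is given, $M$, $\tau$ and $\pi$ will have this meaning. We write $\|x\|_2:=\tau(x^*x)^{1/2}$, so that
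\[
\|\pi(g)-1\|_2^2=2-2\re\chi(g),\quad g\in G.
\]

For $0<\epsilon<1$, consider the trace
\[
\varphi_\epsilon:=(1-\epsilon)1_G+\epsilon\delta_e.
\]
Both obstructions in this section come from trying to approximate $\varphi_\epsilon$ by characters.

\begin{lemma}\label{average}
Let $\chi\in\Ch(G)$ and let $N$ be a normal subgroup of $G$ of finite index $m$. If $a,b\in M$ are positive, then
\[
\inf_{h\in N}\tau(a\pi(h)b\pi(h)^*)\leq m\tau(a)\tau(b).
\]
\end{lemma}
\begin{proof}
The $\|\cdot\|_2$-closed convex hull of $\{\pi(h)b\pi(h)^*:h\in N\}$ consists of positive elements of $M$ of trace $\tau(b)$. Let $b_0$ be its unique element of minimal $2$-norm. By uniqueness, $b_0$ commutes with $\pi(N)$.

Let $g_1=e,g_2,\dots,g_m$ be representatives of the cosets of $N$. Then $\sum_i\pi(g_i)b_0\pi(g_i)^*$ commutes with $\pi(G)$. Since $M$ is a factor, this sum equals $m\tau(b)1$. Hence $b_0\leq m\tau(b)1$, and the infimum in the statement is at most $\tau(ab_0)\leq m\tau(a)\tau(b)$.
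\end{proof}

A word $w$ in $k$ letters and their inverses is said to be a law of $G$ if $w(g_1,\dots,g_k)=e$ for all $g_1,\dots,g_k\in G$. The next proof is a $2$-norm version of the familiar argument with disjointly supported conjugates in permutation groups.

\begin{theorem}\label{law}
Suppose that $\Ch(G)$ is dense in $\Tr(G)$, and let $N$ be a normal subgroup of $G$ of finite index. Then every law of $[G,N]$ is a law of $G$.
\end{theorem}
\begin{proof}
Let $w$ be a law of $[G,N]$, and assume that $g_0:=w(g_1,\dots,g_k)\neq e$ for some $g_1,\dots,g_k\in G$. Let $m$ be the index of $N$. The constants implicit in the notation $O(\epsilon)$ will depend only on $w$, $k$ and $m$.

Fix $0<\epsilon<1$. We have $2-2\varphi_\epsilon(g_i)\leq 2\epsilon$ and $6-8\varphi_\epsilon(g_0)+2\varphi_\epsilon(g_0^2)\geq 6\epsilon$. By density, there is $\chi\in\Ch(G)$ such that the unitaries $u_i:=\pi(g_i)$ and $U:=\pi(g_0)$ satisfy $\|u_i-1\|_2^2\leq 3\epsilon$ for $1\leq i\leq k$, and
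\begin{equation}\label{fourth}
\|(U-1)(U^*-1)\|_2^2=6-8\re\chi(g_0)+2\re\chi(g_0^2)\geq\epsilon.
\end{equation}

Let $a:=\sum_{i=1}^k|u_i-1|^2$, so that $\tau(a)\leq 3k\epsilon$. By Lemma \ref{average}, there is $h\in N$ such that $\tau(a\pi(h)a\pi(h)^*)\leq 10mk^2\epsilon^2$. Put
\[
v_i:=\pi(hg_i^{-1}h^{-1})\quad\text{and}\quad V:=w(v_1,\dots,v_k).
\]
If $u$ is one of the $u_i^{\pm1}$ and $v$ is one of the $v_j^{\pm1}$, then
\begin{equation}\label{disjoint}
\begin{split}
\|(u-1)(v-1)\|_2^2=\|(v-1)(u-1)\|_2^2&=\tau(|u-1|^2|v-1|^2)\\
&\leq 10mk^2\epsilon^2.
\end{split}
\end{equation}
In particular, $\|uv-vu\|_2=O(\epsilon)$.

Since $u_iv_i=\pi([g_i,h])$ and $[g_i,h]\in[G,N]$, we have $w(u_1v_1,\dots,u_kv_k)=1$. Move all the letters $v_j^{\pm1}$ in this product to the right of the letters $u_i^{\pm1}$. The number of transpositions needed depends only on $w$, and each one changes the product by $O(\epsilon)$ in $2$-norm. Hence
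\begin{equation}\label{inverse}
\|V-U^*\|_2=\|UV-1\|_2=O(\epsilon).
\end{equation}

Let $\ell$ be the length of $w$. By telescoping, $U-1$ is a sum of $\ell$ terms $x(u_i^{\pm1}-1)$ and $V-1$ is a sum of $\ell$ terms $(v_j^{\pm1}-1)y$, where $x$ and $y$ are unitaries. Therefore \eqref{disjoint} gives $\|(U-1)(V-1)\|_2=O(\epsilon)$. Together with \eqref{inverse}, this yields $\|(U-1)(U^*-1)\|_2=O(\epsilon)$, which contradicts \eqref{fourth} when $\epsilon$ is small.
\end{proof}

\begin{corollary}\label{vs}
If $G$ is virtually solvable, then $\Tr(G)$ is not the Poulsen simplex.
\end{corollary}
\begin{proof}
Suppose that it is. In particular, $G$ is non-trivial. Applying Theorem \ref{law} to a solvable normal subgroup of finite index, we see that $G$ is solvable, say of derived length $d\geq1$. Applying it to $N=G$, we see that $G$ has derived length at most $d-1$, a contradiction.
\end{proof}

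We now turn to finitely generated groups.

\begin{lemma}\label{abelian}
Let $S$ be a finite generating set of $G$, and let $\chi\in\Ch(G)$ be such that $\sum_{s\in S}(1-|\chi(s)|)<1$. If $D\subset M$ is an abelian von Neumann subalgebra normalized by $\pi(G)$, then $D=\mathbb{C}1$.
\end{lemma}
\begin{proof}
Write $D=L^\infty(X,\mu)$, where $(X,\mu)$ is a standard probability space and $\mu$ is given by $\tau$. Conjugation by $\pi(G)$ induces a measure preserving action of $G$ on $X$, which is ergodic because $M$ is a factor.

Let $E\colon M\to D$ be the trace preserving conditional expectation. For $s\in S$ and $f\in D$, we have $E(\pi(s))f=(f\circ s^{-1})E(\pi(s))$. Letting $f$ run through a countable family which separates points, we see that $E(\pi(s))$ vanishes almost everywhere outside $\Fix(s)$. Hence $|\chi(s)|\leq\mu(\Fix(s))$.

It follows that the invariant set $\bigcap_{s\in S}\Fix(s)$ has positive measure, and so it has full measure. The action is thus both trivial and ergodic, which means that $D=\mathbb{C}1$.
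\end{proof}

A group is said to be hyper-(abelian or finite) if each of its non-trivial quotients has a non-trivial normal subgroup which is abelian or finite.

The next proof follows the classical proof of Jordan's theorem by shrinking commutators (see \cite[\S 36]{CR}). Commutators need not shrink in $2$-norm, but they do after a suitable conjugation.

\begin{theorem}\label{jordan}
Let $G$ be a hyper-(abelian or finite) group with a finite generating set $S$. If $\chi\in\Ch(G)$ satisfies
\[
\sum_{s\in S}(1-\re\chi(s))<\frac18,
\]
then $\chi$ is a homomorphism from $G$ to $\mathbb{T}$. Consequently, $\Tr(G)$ is not the Poulsen simplex.
\end{theorem}
\begin{proof}
Notice that Lemma \ref{abelian} applies to $\chi$. Let $Z:=\{g\in G:\pi(g)\in\mathbb{T}1\}$ and
\[
v(g):=\|\pi(g)-\chi(g)1\|_2^2=1-|\chi(g)|^2,\quad g\in G.
\]
The function $v$ is constant on conjugacy classes and on cosets of $Z$, and it vanishes exactly on $Z$. Moreover, $v(g)\leq\|\pi(g)-1\|_2^2$.

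Assume that $Z\neq G$, and take a normal subgroup $N\supsetneq Z$ of $G$ such that $N/Z$ is abelian or finite. We claim that $v$ attains a minimum on $N\setminus Z$. This is clear if $N/Z$ is finite.

If $N/Z$ is abelian, apply Lemma \ref{abelian} to the center of $\pi(N)''$. It shows that, given $g\in N\setminus Z$, there is $k\in N$ such that $\pi(k)$ does not commute with $\pi(g)$. Since $[k,g]\in Z$, we get $\pi(kgk^{-1})=\lambda\pi(g)$ for a scalar $\lambda\neq1$, and hence $\chi(g)=0$. So $v=1$ on $N\setminus Z$, and the claim is proved.

Let $g\in N\setminus Z$ minimize $v$. Put $x:=\pi(g)-\chi(g)1$ and $a:=\sum_{s\in S}|\pi(s)-1|^2$. Then $\tau(x^*x)=v(g)>0$ and $\tau(a)<\frac14$. By Lemma \ref{average}, after replacing $g$ by one of its conjugates in $G$, we may assume that $4\tau(ax^*x)<v(g)$. As $x$ is normal, for $s\in S$ we obtain
\begin{align*}
v([s,g])\leq\|\pi([s,g])-1\|_2^2&=\|(\pi(s)-1)x-x(\pi(s)-1)\|_2^2\\
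&\leq4\tau(|\pi(s)-1|^2x^*x)<v(g).
\end{align*}

Since $[s,g]\in N$, minimality implies that $[s,g]\in Z$ for every $s\in S$. Hence $\pi(G)$ normalizes the abelian von Neumann algebra generated by $\pi(g)$. By Lemma \ref{abelian}, $g\in Z$, a contradiction. Therefore $Z=G$, and $\chi$ is a homomorphism.

For the last assertion, we may assume that $G$ is non-trivial. If $\epsilon|S|<\frac18$, then all characters in some neighborhood of $\varphi_\epsilon$ have modulus $1$ everywhere. So $\varphi_\epsilon$ is not a limit of characters.
\end{proof}

\begin{remark}\label{free}
The constant in Theorem \ref{jordan} does not depend on the group. Hence, if $G$ is any non-trivial finitely generated group and $\epsilon$ is small, then $\varphi_\epsilon$ is not a limit of characters which factor through virtually solvable quotients of $G$. This applies, for instance, to the irreducible characters of the finite quotients of a non-abelian free group of finite rank, although the set of all characters of that group is dense.
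\end{remark}

\section{Characters of iterated wreath products}\label{wreath}

Given groups $H$ and $A$, we denote by $H\wr A:=(\bigoplus_AH)\rtimes A$ their restricted wreath product. We identify $H$ with the summand indexed by the identity of $A$.

\begin{lemma}\label{ergodic}
Let $\mu$ be a Borel probability measure on $\Ch(H)^A$ which is invariant and ergodic for the shift action of $A$. Then the trace $\int\omega_e\,d\mu(\omega)$ on $H$ extends to a character of $H\wr A$.
\end{lemma}
\begin{proof}
Let $B:=\bigoplus_AH$. For $\omega\in\Ch(H)^A$, define
\[
\Phi(\omega)(b):=\prod_{a\in A}\omega_a(b_a),\quad b\in B.
\]
A tensor product of finite factors with respect to their traces is a factor, so $\Phi(\omega)\in\Ch(B)$. The map $\Phi$ is continuous and $A$-equivariant. Hence $\Phi_*\mu$ is an ergodic invariant measure on $\Ch(B)$, and its barycenter $\theta$ is an $A$-invariant trace on $B$. The restriction of $\theta$ to $H$ is $\int\omega_e\,d\mu(\omega)$.

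Suppose that $\theta$ is a proper convex combination of two $A$-invariant traces $\theta_1$ and $\theta_2$. Since $\Tr(B)$ is a simplex, each $\theta_i$ is the barycenter of a unique probability measure on $\Ch(B)$. By uniqueness, these two measures are invariant and $\Phi_*\mu$ is a proper convex combination of them. Ergodicity gives $\theta_1=\theta_2=\theta$.

It follows that
\[
F:=\{\psi\in\Tr(H\wr A):\psi|_B=\theta\}
\]
is a closed face of $\Tr(H\wr A)$. It is non-empty, since it contains the extension of $\theta$ by zero. By the Krein--Milman theorem, $F$ has an extreme point, and this point is a character of $H\wr A$.
\end{proof}

\begin{lemma}\label{extend}
If $A$ is infinite, then every trace on $H$ extends to a character of $H\wr A$. If $A$ is finite, then the average of any $|A|$ characters of $H$, not necessarily distinct, extends to a character of $H\wr A$.
\end{lemma}
\begin{proof}
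Suppose that $A$ is infinite. A given trace on $H$ is the barycenter of a probability measure $\nu$ on $\Ch(H)$. Apply Lemma \ref{ergodic} to the Bernoulli measure $\nu^A$.

If $A$ is finite, list the given characters as the coordinates of a point $\omega\in\Ch(H)^A$. Apply Lemma \ref{ergodic} to $\frac{1}{|A|}\sum_{a\in A}\delta_{a\omega}$, which is the invariant probability measure on the orbit of $\omega$.
\end{proof}

\begin{theorem}\label{main}
Let $G_0$ be a countable group and $(A_n)_{n\geq0}$ a sequence of non-trivial countable groups. Let $G_{n+1}:=G_n\wr A_n$ and $G:=\bigcup_nG_n$. Then $\Tr(G)$ is the Poulsen simplex.
\end{theorem}
\begin{proof}
Let $d_n:=|A_n|$ if $A_n$ is finite, and $d_n:=2$ otherwise. By Lemma \ref{extend}, the average of any $d_n$ characters of $G_n$ extends to a character of $G_{n+1}$.

In particular, a character of $G_n$ extends to a character of $G_{n+1}$. Iterating, we extend it to a trace $\chi$ on $G$ such that $\chi|_{G_m}\in\Ch(G_m)$ for every $m\geq n$. If $\chi=\frac12(\alpha+\beta)$ with $\alpha,\beta\in\Tr(G)$, then $\alpha=\beta$ on each of these $G_m$. Hence $\chi\in\Ch(G)$.

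We claim that, for $k\geq1$, the average of any $d_n\cdots d_{n+k-1}$ characters of $G_n$ extends to a character of $G_{n+k}$. We already know this for $k=1$. To pass from $k$ to $k+1$, divide the given characters into $d_{n+k}$ blocks of size $d_n\cdots d_{n+k-1}$. The average of each block extends to a character of $G_{n+k}$, and the average of these $d_{n+k}$ extensions extends to a character of $G_{n+k+1}$. This proves the claim.

Since $d_n\cdots d_{n+k-1}\geq2^k$, the Krein--Milman theorem implies that the averages in the claim form a dense subset of $\Tr(G_n)$ as $k$ varies. Therefore, for every $n$, the restrictions to $G_n$ of the characters of $G$ are dense in $\Tr(G_n)$.

Each finite subset of $G$ is contained in some $G_n$, so $\Ch(G)$ is dense in $\Tr(G)$. Finally, $\Tr(G)$ has more than one point, because $1_G\neq\delta_e$.
\end{proof}

\begin{corollary}
Every countable amenable group $H$ embeds into a countable amenable group $G$ such that $\Tr(G)$ is the Poulsen simplex. If $H$ is locally finite, or torsion-free, or elementary amenable, then $G$ can be chosen with the same property.
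\end{corollary}
\begin{proof}
Apply Theorem \ref{main} with $G_0:=H$. Take $A_n:=\mathbb{Z}/2\mathbb{Z}$ in the locally finite case and $A_n:=\mathbb{Z}$ in the other cases. All the properties in the statement are preserved by extensions and increasing unions.
\end{proof}

\begin{example}
Let $p$ be a prime, $G_0:=\{e\}$ and $A_n:=\mathbb{Z}/p\mathbb{Z}$. Then $G_n$ is a Sylow $p$-subgroup of the symmetric group on $p^n$ letters, and $G$ is a locally finite $p$-group. Thus, in Corollary \ref{vs}, ``virtually solvable'' cannot be replaced by ``locally nilpotent''.

If instead $A_n:=\mathbb{Z}$, then $G$ is torsion-free and locally solvable. In this case, Lemma \ref{extend} gives more than density: for every $\varphi\in\Tr(G)$ and every finitely generated subgroup $K\subset G$, there is a character of $G$ which coincides with $\varphi$ on $K$.
\end{example}

\section{A simple example}\label{simple}

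The groups in Theorem \ref{main} have many normal subgroups. In order to obtain a simple group, we let each stage also permute a small proportion of the coordinates of the next one. Characters will then extend only approximately, but with summable errors.

We define recursively finite perfect groups $G_n$, starting from $G_0:=\Alt(5)$. Given $G_n$, let
\[
X_n:=G_n\sqcup Y_n\sqcup Y_n',\quad\text{where }|Y_n|=|Y_n'|=2^n|G_n|,
\]
and put
\[
G_{n+1}:=(G_n\times G_n)^{X_n}\rtimes\Alt(X_n).
\]
This group is generated by perfect subgroups, so it is perfect.

For $g\in G_n$, let $\sigma_g$ be the permutation of $X_n$ which acts on $G_n$ by left multiplication by $g$ and fixes all other points. It is even, because $G_n$ is perfect. Also let
\begin{align*}
f_g(x):=\begin{cases}(g,e),&\text{if }x\in Y_n\\
(e,g),&\text{if }x\in Y_n'\\
(e,e),&\text{if }x\in G_n.\end{cases}
\end{align*}
Each $\sigma_g$ commutes with each $f_h$. Hence $g\mapsto f_g\sigma_g$ is an injective homomorphism, through which we regard $G_n$ as a subgroup of $G_{n+1}$. Let $G:=\bigcup_nG_n$.

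\begin{lemma}\label{issimple}
The group $G$ is simple.
\end{lemma}
\begin{proof}
We use the standard double commutator argument. Let $g\in G_n\setminus\{e\}$ and let $K$ be its normal closure in $G_{n+1}$. It suffices to show that $K=G_{n+1}$, since $n$ can be taken arbitrarily large. As $\sigma_g\neq e$, the group $K$ maps onto the simple group $\Alt(X_n)$.

Take $x\in X_n$ which is moved by $\sigma_g$, and let $L\simeq G_n\times G_n$ be the factor indexed by $x$. Then $gLg^{-1}$ commutes with $L$. For $a,b\in L$, it follows that $[a,b]=[[a,g],b]\in K$. Since $L$ is perfect, $L\subset K$. By conjugating with $\Alt(X_n)$, we get $(G_n\times G_n)^{X_n}\subset K$. Hence $K=G_{n+1}$.
\end{proof}

In what follows, we see traces on $G_n$ as functionals on $C^*(G_n)$, and $\|\cdot\|$ denotes the norm of a functional. Restriction to a subgroup does not increase this norm.

\begin{lemma}\label{step}
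Given $\varphi,\psi\in\Ch(G_n)$, there is $\chi\in\Ch(G_{n+1})$ such that
\[
\left\|\chi|_{G_n}-\tfrac12(\varphi+\psi)\right\|\leq2^{-n}.
\]
\end{lemma}
\begin{proof}
If $\varphi$ and $\psi$ are both trivial, let $\chi$ be trivial. Otherwise, $\varphi\otimes\psi$ is the normalized character of a non-trivial irreducible representation $V$ of $G_n\times G_n$.

Consider the natural representation of $G_{n+1}$ on $\bigoplus_{X_n}V$. The summands are irreducible and pairwise inequivalent under $(G_n\times G_n)^{X_n}$, and $\Alt(X_n)$ permutes them transitively. Hence this representation is irreducible. Its normalized character is given by
\[
\chi(f\sigma)=\frac{1}{|X_n|}\sum_{x\in\Fix(\sigma)}(\varphi\otimes\psi)(f(x)).
\]

Let $t:=|G_n|/|X_n|\leq2^{-n-1}$. Then $\chi|_{G_n}=\frac{1-t}{2}(\varphi+\psi)+t\delta_e$, which is within $2t$ of $\frac12(\varphi+\psi)$.
\end{proof}

\begin{lemma}\label{limit}
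Given $\chi_n\in\Ch(G_n)$, there is $\chi\in\Ch(G)$ such that $\|\chi|_{G_n}-\chi_n\|\leq2^{1-n}$.
\end{lemma}
\begin{proof}
Use Lemma \ref{step} with $\varphi=\psi$ to choose, for each $m\geq n$, a character $\chi_{m+1}$ of $G_{m+1}$ such that $\|\chi_{m+1}|_{G_m}-\chi_m\|\leq2^{-m}$. These characters converge pointwise to a trace $\chi$ on $G$, and $\|\chi|_{G_m}-\chi_m\|\leq2^{1-m}$ for $m\geq n$.

Suppose that $\chi=\frac12(\alpha+\beta)$ with $\alpha,\beta\in\Tr(G)$. Let $p_m$ be the minimal central projection of $C^*(G_m)$ such that $\chi_m(p_m)=1$. Then $\alpha(1-p_m)\leq2\chi(1-p_m)\leq2^{2-m}$.

Since $p_mC^*(G_m)$ is a matrix algebra, $\alpha(p_mx)=\alpha(p_m)\chi_m(x)$ for $x\in C^*(G_m)$. Hence
\[
\|\alpha|_{G_m}-\chi_m\|\leq2\alpha(1-p_m)\leq2^{3-m}.
\]
Letting $m\to\infty$, we obtain $\alpha=\chi$. Therefore $\chi\in\Ch(G)$.
\end{proof}

\begin{theorem}
The group $G$ is simple and locally finite, and $\Tr(G)$ is the Poulsen simplex.
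\end{theorem}
\begin{proof}
In view of Lemma \ref{issimple}, we only have to show that $\Ch(G)$ is dense in $\Tr(G)$.

Let $\theta$ be an average of $2^k$ characters of $G_n$. We claim that there is $\chi'\in\Ch(G_{n+k})$ such that
\[
\|\chi'|_{G_n}-\theta\|\leq\sum_{j=n}^{n+k-1}2^{-j}.
\]
This is trivial for $k=0$. For the inductive step, apply the claim to each half of the given characters, and then apply Lemma \ref{step} to the two characters so obtained.

By Lemma \ref{limit} applied to $\chi'$, there is $\chi\in\Ch(G)$ such that $\|\chi|_{G_n}-\theta\|\leq2^{1-n}$.

Now let $\varphi\in\Tr(G)$. For each $n$, we can choose $k$ and $\theta$ as above with $\|\varphi|_{G_n}-\theta\|\leq2^{-n}$. This produces a character of $G$ which differs from $\varphi$ by at most $3\cdot2^{-n}$ at every point of $G_n$. As $n\to\infty$, these characters converge to $\varphi$.
\end{proof}

For comparison, the characters of the simple block-diagonal limits of symmetric groups studied by Dudko and Medynets in \cite{DM} form a countable set.

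Both of our constructions use new generators in order to turn a mixture of characters into a character. Theorem \ref{jordan} and Remark \ref{free} show that, with a fixed finite generating set, the traces $\varphi_\epsilon$ cannot be reached through finite or solvable quotients when $\epsilon$ is small.

\begin{question}
Is there a finitely generated amenable group $G$ such that $\Tr(G)$ is the Poulsen simplex?
\end{question}

A positive answer to the next question would imply that there is no such group.

\begin{question}
Does the first assertion of Theorem \ref{jordan} hold for all finitely generated amenable groups, possibly with a smaller constant?
\end{question}

\end{document}
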